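\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\dom}{\mathcal D}
\newcommand{\V}{H_{1/2}}
\newcommand{\Vd}{H_{-1/2}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\spn}{\operatorname{span}}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1:}\\}{\hspace*{\fill}$\square$\medskip}

\title{Sharp criteria for analyticity and the Riesz basis property of damped second order systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
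We study the operator matrix $\cA=\left[\begin{smallmatrix}0&I\\-A_0&-D\end{smallmatrix}\right]$ of the equation $\ddot z+D\dot z+A_0z=0$. We characterize analyticity of its semigroup by a single inequality between $A_0$ and $D$, without any compactness or coercivity assumption. For compact $A_0^{-1}$ we determine the essential spectra of $A_0^{-1}D$ which guarantee a Riesz basis of root vectors: they are exactly the countable ones contained in $[\|A_0^{-1/2}\|,\infty)$. For a beam with Kelvin--Voigt damping we find the critical order of vanishing of the damping coefficient for analyticity. We also show that finitely many damping patches covering the beam always give a Riesz basis, while infinitely many need not.
\end{abstract}

\section{Introduction}

The deflection $u(r,t)$ of a beam with rigidity $E>0$ and Kelvin--Voigt coefficient $C_d\ge0$ obeys
\begin{equation}\label{beam}
u_{tt}+\bigl(Eu_{rr}+C_d\,u_{rrt}\bigr)_{rr}=0,\qquad r\in(0,1),\ t>0 .
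\end{equation}
This is an instance of the equation $\ddot z+D\dot z+A_0z=0$ in a Hilbert space $H$, where $A_0$ is uniformly positive and $A_0^{-1/2}DA_0^{-1/2}$ is bounded and non-negative. The pair $(z,\dot z)$ evolves by a contraction semigroup on $\dom(A_0^{1/2})\times H$ with generator
\[
\cA=\begin{bmatrix}0&I\\-A_0&-D\end{bmatrix}.
\]
Put $\Sigma=\sigma_{ess}(A_0^{-1/2}DA_0^{-1/2})$. Jacob, Trunk and Winklmeier \cite{JTW} proved two theorems under the assumptions that $A_0^{-1}$ is compact and $0\notin\Sigma$. First, the semigroup is analytic. Second, $\cA$ has a Riesz basis of root vectors if $\Sigma$ is countable and one of three further conditions holds: strong overdamping, non-degeneracy of the eigenspaces embedded in the essential spectrum, or $\min\Sigma>\|A_0^{-1/2}\|$. In this paper we replace both theorems by necessary and sufficient conditions.

The study of analyticity goes back to Chen and Russell \cite{CR}. Chen and Triggiani \cite{CT} proved it for $D$ comparable with $A_0^\alpha$, $\frac12\le\alpha\le1$; see also \cite{Hu}. Functions of $A_0$ are treated in \cite{XL}, elliptic damping forms in \cite{Mu}, and accretive damping in \cite{GS,JT}. For general non-commuting $D$ these works give sufficient conditions. We show in Theorem~\ref{analytic} that, with $B=D+I$, the semigroup is analytic \emph{if and only if} for some $c>0$
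\[
\omega^2B+(A_0-\omega^2)B^{-1}(A_0-\omega^2)\ \ge\ c\,\omega^3\qquad\text{for all }\omega>0,
\]
in the sense of forms. We also eliminate the frequency $\omega$ from this condition. The inequality is a relative of the Hautus tests used to study decay rates, cf.\ \cite{CPSST}. It contains the analyticity theorems of \cite{CT} and \cite{JTW}, and it extends to sectorial damping. It further shows that the one-sided condition $D^2\ge\rho A_0$ is sufficient, whereas $D\ge A_0^\alpha$ is not sufficient for any $\alpha<1$.

The Riesz basis theorem of \cite{JTW} extends a result of Lancaster and Shkalikov \cite{LS}; see also \cite{Tr} and, for a recent account, \cite{JLT}. One would like to omit its additional conditions altogether. Theorem~\ref{optimal} shows that this is impossible and identifies the exact range. For any $A_0$ with compact inverse, \emph{every} damping with a prescribed set $\Sigma$ yields a Riesz basis if and only if
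\[
\Sigma\text{ is countable}\quad\text{and}\quad\min\Sigma\ge\|A_0^{-1/2}\| .
\]
The positive part rests on a criterion for an individual $D$ (Theorem~\ref{Riesz}). It is an application of classical Pontryagin space theory, a route already indicated in \cite[Remark 5.4]{JTW}. The main new point here is the converse. For an individual $D$ with $0\in\Sigma$ we do not obtain a basis criterion.

For the beam \eqref{beam} we prove that $C_d(r)=|r-r_0|^\gamma$ gives an analytic semigroup exactly for $\gamma\le2$. This is a special case of a characterization for all bounded Muckenhoupt weights. We remove all restrictions on the positive patch constants in \cite[Theorem 6.2]{JTW}. Finally, we construct a monotone step function $C_d$, bounded above and away from zero, for which the root vectors are not even complete.

The paper is arranged as follows. Section~2 contains the facts on Pontryagin spaces which we need, and Section~3 fixes the setting. Analyticity is treated in Section~4 and the basis property in Section~5. Section~6 deals with the beam.

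\section{Operators in Pontryagin spaces}

Let $(\Pi,(\cdot,\cdot))$ be a separable Pontryagin space with $\kappa<\infty$ negative squares. We use the following facts, see \cite[Chapter IX]{B}.
\begin{itemize}
\item Neutral subspaces have dimension at most $\kappa$, and every closed non-degenerate subspace is a Pontryagin space.
\item Every dense subspace contains a $\kappa$-dimensional negative definite subspace. The orthogonal companion of the latter is a Hilbert space with respect to $(\cdot,\cdot)$, and its norm is equivalent to the given one.
\item If $\kappa\ge1$, every bounded self-adjoint operator in $\Pi$ has an eigenvector (by Pontryagin's theorem).
\end{itemize}
A \emph{root vector} of $T$ at $\mu$ is a non-zero element of $\bigcup_k\ker(T-\mu)^k$. If $T$ is self-adjoint in a Krein space, root vectors at $\mu$ and $\nu\neq\bar\mu$ are orthogonal. The next proposition is essentially known, cf.\ \cite[Theorem 4.2.12]{AI}. We include its short proof.

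\begin{prop}\label{pont}
Let $T$ be bounded and self-adjoint in $\Pi$, and let $\cR$ be the linear span of its root vectors.
\begin{enumerate}
\item If $\cR$ is dense, then $\Pi$ has a Riesz basis of eigenvectors and finitely many associated vectors of $T$.
\item If $\sigma(T)$ is countable and no eigenvector of $T$ is orthogonal to $\cR$, then $\cR$ is dense.
\end{enumerate}
\end{prop}

\begin{pf}
1. Choose a $\kappa$-dimensional negative definite subspace of $\cR$. It lies in a finite-dimensional invariant subspace $F$. Then $F^\perp$ is an invariant Hilbert space and $\Pi=F\dotplus F^\perp$. The root vectors of the self-adjoint operator $T|F^\perp$ are complete, so it has an orthonormal basis of eigenvectors. Add a Jordan basis of $T|F$.

2. The closed invariant subspace $\cN=\cR^\perp$ contains no eigenvector. Its isotropic part is invariant and finite-dimensional, hence trivial. Thus $\cN$ is a Pontryagin space, and by Pontryagin's theorem it is a Hilbert space. The self-adjoint operator $T|\cN$ has no eigenvalues, so its spectrum is a perfect subset of $\sigma(T)$. A countable perfect set is empty, whence $\cN=\{0\}$.
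\end{pf}

\section{Framework and preliminary results}

We work under the standing assumptions of \cite{JTW}.

\medskip
{\bf (A1)} $A_0$ is self-adjoint and uniformly positive in an infinite-dimensional complex Hilbert space $H$. The space $\V=\dom(A_0^{1/2})$ has the norm $\|z\|_{1/2}=\|A_0^{1/2}z\|$, and $\Vd$ is its dual with respect to $H$.

{\bf (A2)} $D:\V\to\Vd$ is bounded and $\la Dz,z\ra\ge0$ for all $z\in\V$.

\medskip
Here $\la\cdot,\cdot\ra$ denotes both the inner product and the duality. It is linear in the first entry. The operator $\cA$ acts in $\V\times H$ on the domain $\{(z,v)\in\V\times\V\mid A_0z+Dv\in H\}$. Put $J=\operatorname{diag}(I,-I)$ and $[x,y]=\la Jx,y\ra$. By \cite[Section 3]{JTW}, $\cA$ generates a contraction semigroup, $\cA^*=J\cA J$, and $\cA$ is boundedly invertible. The unitary map $\operatorname{diag}(A_0^{1/2},I)$ preserves $[\cdot,\cdot]$ and transforms $-\cA^{-1}$ into the operator
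\[
T=\begin{bmatrix}K&C\\-C&0\end{bmatrix}\ \text{ in }H\times H,\qquad K=A_0^{-1/2}DA_0^{-1/2},\quad C=A_0^{-1/2}.
\]
Root vectors of $\cA$ at $-1/\mu$ correspond to root vectors of $T$ at $\mu$. Every bounded $K\ge0$ arises from some $D$, and $\Sigma=\sigma_{ess}(K)=\sigma_{ess}(A_0^{-1}D)$.

Let $B=D+I$ and define
\[
|z|_B=\la Bz,z\ra^{1/2},\qquad
|\phi|_*=\sup\{|\la\phi,y\ra| : y\in\V,\ |y|_B\le1\}\in[0,\infty]
\]
for $z\in\V$ and $\phi\in\Vd$. Formally $|\phi|_*=\|B^{-1/2}\phi\|$. The $\phi$ with $|\phi|_*<\infty$ form a Hilbert space, whose inner product we write as $(\cdot,\cdot)_*$. Note that $|Bz|_*=|z|_B$, and that $|h|_*\le\|h\|$ for $h\in H$.

We denote by $\cA_B$ the operator $\cA$ with $D$ replaced by $B$, and we set
\[
L(\lambda)=\lambda^2+\lambda B+A_0,\qquad
u_h(\lambda)=\re\bigl\la(\lambda-\cA_B)^{-1}(0,h),(0,h)\bigr\ra\quad(h\in H).
\]

\begin{lem}\label{res}
For real $\omega\ne0$ the operator $L(i\omega):\V\to\Vd$ is an isomorphism, and $i\R\subset\rho(\cA_B)$. For $h\in H$ and $z=L(i\omega)^{-1}h$ we have
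\begin{equation}\label{uh}
(i\omega-\cA_B)^{-1}(0,h)=(z,i\omega z),\qquad u_h(i\omega)=\omega^2|z|_B^2 .
\end{equation}
The semigroup of $\cA$ is analytic if and only if
\begin{equation}\label{M}
M:=\sup_{\omega>0}\ \omega\,\|(i\omega-\cA_B)^{-1}\|<\infty .
\end{equation}
\end{lem}

\begin{pf}
We have $\la L(i\omega)z,z\ra=\|z\|_{1/2}^2-\omega^2\|z\|^2+i\omega|z|_B^2$ and $|z|_B\ge\|z\|$. Hence $\|z\|_{1/2}^2\le(1+|\omega|)\,|\la L(i\omega)z,z\ra|$, and the Lax--Milgram lemma applies. The equation $(i\omega-\cA_B)(z,v)=(g,h)$ is equivalent to $L(i\omega)z=h+(B+i\omega)g$ and $v=i\omega z-g$. This gives $i\R\subset\rho(\cA_B)$ and \eqref{uh}.

The difference $\cA-\cA_B$ is bounded, so it does not affect analyticity. A contraction semigroup whose generator has no spectrum on $i\R$ is analytic if and only if the resolvent is $O(|\omega|^{-1})$ on $i\R$; see \cite[Theorems II.4.6 and III.2.10]{EN}. Finally, the resolvent norms at $\pm i\omega$ agree because $\cA_B^*=J\cA_BJ$.
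\end{pf}

For $\mu>0$ put $N(\mu)=K-\mu-\mu^{-1}C^2$.

\begin{lem}\label{obstruct}
The eigenvectors of $T$ at $\mu>0$ are the vectors $x=(f,-\mu^{-1}Cf)$ with $0\ne f\in\ker N(\mu)$. If for such an $f$
\begin{equation}\label{bad}
\ker N(\mu)=\spn\{f\},\qquad\|Cf\|=\mu\|f\|,\qquad f-\mu^{-2}C^2f\notin\ran N(\mu),
\end{equation}
then the root vectors of $T$ are not complete.
\end{lem}

\begin{pf}
Eliminating the second component from $(T-\mu)x=0$ gives the first claim. In the same way, $(T-\mu)(f_1,g_1)=x$ implies $N(\mu)f_1=f-\mu^{-2}C^2f$. So under \eqref{bad} all root vectors at $\mu$ are multiples of $x$, and $[x,x]=\|f\|^2-\mu^{-2}\|Cf\|^2=0$. Hence $Jx$ is orthogonal to every root vector of $T$.
\end{pf}

\section{Analyticity}

Our first main result needs nothing beyond (A1) and (A2).

\begin{thm}\label{analytic}
The following assertions are equivalent.
\begin{enumerate}
\item[\rm(i)] $\cA$ generates an analytic semigroup.
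\item[\rm(ii)] There is $c>0$ such that for all $\omega>0$ and $z\in\V$
\begin{equation}\label{crit}
\omega^2|z|_B^2+|(A_0-\omega^2)z|_*^2\ \ge\ c\,\omega^3\|z\|^2 .
\end{equation}
\item[\rm(iii)] There is $c>0$ such that for all non-zero $z\in\V$ with $|A_0z|_*<\infty$
\begin{equation}\label{free}
|z|_B^2+2\bigl(|A_0z|_*|z|_*-\re(A_0z,z)_*\bigr)\ \ge\ c\left(\frac{|A_0z|_*}{|z|_*}\right)^{1/2}\|z\|^2 .
\end{equation}
\end{enumerate}
If \eqref{crit} holds, then $M\le16/c+33$ in \eqref{M}.
\end{thm}

In \eqref{free} the first term is the damping of $z$, and the second measures how far $z$ is from being an eigenvector of $A_0$. We postpone the proof to the end of the section and first draw consequences. We call two forms \emph{comparable} if each is bounded by a constant multiple of the other.

\begin{cor}\label{compare}
\begin{enumerate}
\item If $D_1+I$ and $D_2+I$ are comparable, then either both associated semigroups are analytic or neither is.
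\item Let $D+I$ be comparable with $\varphi(A_0)$, where $\varphi\ge1$ is a Borel function. Then the semigroup is analytic if and only if $\varphi(A_0)\ge\rho A_0^{1/2}$ for some $\rho>0$.
\end{enumerate}
\end{cor}

\begin{pf}
Comparable forms give equivalent norms $|\cdot|_B$ and $|\cdot|_*$, which proves 1. For 2 we may assume $B=\varphi(A_0)$. The left side of \eqref{crit} is then the integral of $q(t)=\omega^2\varphi(t)+(t-\omega^2)^2/\varphi(t)$ against the spectral measure of $z$.

If $\varphi(t)\ge\rho\sqrt t$, then $q(t)\ge\rho\omega^3/2$ for $t\ge\omega^2/4$, and $q(t)\ge2\omega|t-\omega^2|\ge\omega^3$ for $t\le\omega^2/4$. So \eqref{crit} holds. Conversely, suppose that the spectral measure of $A_0$ restricted to $\{t:\varphi(t)<\rho\sqrt t\}$ is non-zero, and let $\omega^2$ be a point of its support. Testing with vectors concentrated in this set near $\omega^2$ shows that \eqref{crit} forces $c\le\rho$.
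\end{pf}

The choice $\varphi(t)=1+t^\alpha$ gives the analyticity theorem of \cite{CT}, whose proof also proceeds by comparison with the commuting case. If $0\notin\Sigma$, then $K$ has closed range and finite-dimensional kernel. Since $C$ is injective, $K+C^2$ is uniformly positive, that is, $D+I$ is comparable with $A_0$. Thus \cite[Theorem 4.1]{JTW} belongs to the case $\alpha=1$.

For damping which is not comparable with a function of $A_0$ we use the following lemma.

\begin{lem}\label{split}
If the semigroup is not analytic, there are $\omega_n\to\infty$ and $z_n\in\V$ with
\[
\|z_n\|=1,\qquad|z_n|_B^2=o(\omega_n),\qquad\omega_n^{-1}\|z_n\|_{1/2}\to1,
\]
such that every sequence $(y_n)$ in $\V$ with $|y_n|_B^2=O(\omega_n)$ satisfies
\begin{equation}\label{nosplit}
\liminf_{n\to\infty}\bigl(\|z_n-y_n\|+\omega_n^{-1}\|y_n\|_{1/2}\bigr)\ge1 .
\end{equation}
\end{lem}

\begin{pf}
Choose unit vectors $z_n$ and numbers $\omega_n$ violating \eqref{crit} with $c=1/n$. Then $|z_n|_B^2\le\omega_n/n$, and $\omega_n\to\infty$ because $|z_n|_B\ge1$. For $(y_n)$ as stated we have $\la(A_0-\omega_n^2)z_n,y_n\ra=o(\omega_n^2)$. The choice $y_n=z_n$ gives $\omega_n^{-1}\|z_n\|_{1/2}\to1$. In general we obtain
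\[
1=\la z_n,z_n-y_n\ra+\omega_n^{-2}\la A_0z_n,y_n\ra+o(1),
\]
and \eqref{nosplit} follows.
\end{pf}

One of the conjectures of \cite{CR}, settled in \cite{CT}, assumes $\rho_1A_0\le D^2\le\rho_2A_0$. Under (A2) the upper bound can be dropped.

\begin{cor}
Let $D$ be given by the form of a self-adjoint operator $\tilde D\ge0$ in $H$ with $\dom(\tilde D)\subset\V\subset\dom(\tilde D^{1/2})$. Then the semigroup is analytic.
\end{cor}

\begin{pf}
By the closed graph theorem, $\|y\|_{1/2}\le k(\|y\|+\|\tilde Dy\|)$ on $\dom(\tilde D)$ for some $k>0$. Suppose that the semigroup is not analytic. In Lemma~\ref{split} take $y_n=\chi_{[0,\omega_n/2k]}(\tilde D)z_n$. Then
\[
|y_n|_B\le|z_n|_B,\qquad\|z_n-y_n\|^2\le2k|z_n|_B^2/\omega_n\to0,\qquad\|y_n\|_{1/2}\le k+\omega_n/2 .
\]
This contradicts \eqref{nosplit}.
\end{pf}

In contrast, a lower bound for $D$ itself by a power $A_0^\alpha$ is sufficient only for $\alpha=1$.

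\begin{prop}
Let $A_0^{-1}$ be compact and $0<\alpha<1$. There is a $D$ with $A_0^\alpha\le D\le A_0^\alpha+A_0$ whose semigroup is not analytic.
\end{prop}

\begin{pf}
Choose orthonormal eigenvectors $e_1,e_1',e_2,e_2',\dots$ of $A_0$. We take the eigenvalues $s_n>1$ of $e_n$ tending to $\infty$ and put $\omega_n=s_n^{(1+\alpha)/2}$. We take the eigenvalue $t_n$ of $e_n'$ so large that $t_n\ge2\omega_n^2$ and $t_n^{1-\alpha}\ge\omega_n^2$. Let
\[
z_n=e_n+\beta_ne_n',\qquad\beta_n^2=\frac{\omega_n^2-s_n}{t_n-\omega_n^2}\le\frac{2\omega_n^2}{t_n},\qquad\phi_n=(A_0-\omega_n^2)z_n .
\]
Then $\phi_n\perp z_m$ for all $n,m$. The vectors $A_0^{-1/2}\phi_n$ are mutually orthogonal, and $\|A_0^{-1/2}\phi_n\|^2\le2\omega_n^4/s_n$. Therefore
\[
D=A_0^\alpha+\sum_n\frac{s_n}{2\omega_n^4}\la\cdot,\phi_n\ra\phi_n
\]
satisfies the stated bounds. We have $\|z_n\|\ge1$, $|z_n|_B^2\le s_n^\alpha+4=o(\omega_n)$ and $|\phi_n|_*^2\le2\omega_n^4/s_n=o(\omega_n^3)$. So \eqref{crit} fails.
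\end{pf}

\begin{rem}\rm
Theorem~\ref{analytic} also decides the sectorial case. Let $D_1:\V\to\Vd$ be bounded with real part $D$ and $|\im\la D_1z,z\ra|\le k|z|_B^2$. Then $D_1$ gives an analytic semigroup if and only if $D$ does.

Indeed, as in Lemma~\ref{res}, the dissipative operator $\cA_{D_1+I}$ has a resolvent $R_1$ at every point $i\omega$. Let $R=(-i\omega-\cA_B)^{-1}$. For unit vectors $x,y$ let $v,v'$ be the second components of $R_1x$ and $Ry$. Then
\[
[R_1x,y]-[x,Ry]=\la(D_1-D)v,v'\ra,\qquad|v|_B^2=\re\la x,R_1x\ra\le\|R_1\|,
\]
and likewise $|v'|_B^2\le\|R\|$. Hence $\bigl|\|R_1\|-\|R\|\bigr|\le k(\|R_1\|\,\|R\|)^{1/2}$, so the two norms are comparable uniformly in $\omega$.
\end{rem}

\begin{pf}[Proof of Theorem \ref{analytic}]
(i)$\Rightarrow$(ii). Let $y\in\V$ and $z=L(i\omega)^{-1}y$. By \eqref{uh} and \eqref{M},
\[
\|z\|\le M\omega^{-2}\|y\|,\qquad|z|_B^2\le M\omega^{-3}\|y\|^2 .
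\]
Also $\|y\|^2=\la L(i\omega)z,y\ra=|\la L(-i\omega)y,z\ra|$. So for every decomposition $(A_0-\omega^2)y=\phi+h$ with $h\in H$ we get
\begin{equation}\label{nec}
\|y\|\le M^{1/2}\omega^{-3/2}\bigl(|\phi|_*+\omega|y|_B\bigr)+M\omega^{-2}\|h\| .
\end{equation}
With $h=0$ this gives \eqref{crit} for $c=1/(2M)$.

\medskip
(ii)$\Rightarrow$(i). We first show that \eqref{crit} bounds the real part of one entry of the resolvent. We then recover the full resolvent from this bound.

\emph{Step 1.} Let $h\in H$, $\omega>0$, $z=L(i\omega)^{-1}h$ and $y=L(-i\omega)^{-1}Bz$. Then $(A_0-\omega^2)y=B(z+i\omega y)$. Pairing with $y$ and taking imaginary parts gives $\im\la Bz,y\ra=-\omega|y|_B^2$. Hence
\[
|(A_0-\omega^2)y|_*^2=|z+i\omega y|_B^2=|z|_B^2-\omega^2|y|_B^2 ,
\]
and \eqref{crit} for $y$ reads $c\omega^3\|y\|^2\le|z|_B^2$. Moreover $|z|_B^2=\la L(-i\omega)y,z\ra=|\la h,y\ra|\le\|h\|\,\|y\|$. Together these give $|z|_B^2\le\|h\|^2/(c\omega^3)$. By \eqref{uh},
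\begin{equation}\label{bdry}
u_h(i\omega)\le\frac{\|h\|^2}{c\,\omega},\qquad\omega>0 .
\end{equation}

\emph{Step 2.} The function $u_h$ is non-negative and harmonic in the right half-plane, and continuous up to $i\R$. It satisfies $u_h(\xi)\le\|h\|^2/\xi$ for $\xi>0$. The Herglotz representation therefore has no linear term:
\[
u_h(\xi+i\omega)=\frac1\pi\int_\R\frac{\xi\,u_h(is)}{\xi^2+(s-\omega)^2}\,ds,
\qquad\frac1\pi\int_\R u_h(is)\,ds=\lim_{\xi\to\infty}\xi u_h(\xi)\le\|h\|^2 .
\]
Use \eqref{bdry} for $s\ge\omega/2$, and bound the kernel by $4\xi/\omega^2$ for $s<\omega/2$. We obtain
\begin{equation}\label{upper}
u_h(\xi+i\omega)\le\Bigl(\frac2c+4\Bigr)\frac{\|h\|^2}{\omega},\qquad0<\xi\le\omega .
\end{equation}

\emph{Step 3.} Let $x=(z,v)\in\dom(\cA_B)$ with $\|x\|=1$, and write $\|(i\omega-\cA_B)x\|=\eta\omega$. We claim that $\eta\ge(16/c+33)^{-1}$. We may assume $\eta\le1$. Put $\xi=\eta\omega$, $\lambda=\xi+i\omega$ and $w=(\bar\lambda-\cA_B^*)^{-1}(0,v)$. Since $\cA_B^*$ is dissipative,
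\[
u_v(\lambda)=\re\la(\bar\lambda-\cA_B^*)w,w\ra\ge\xi\|w\|^2 .
\]
On the other hand,
\[
\|v\|^2=\la x,(0,v)\ra=\la(\lambda-\cA_B)x,w\ra\le2\xi\|w\| .
\]
Thus $u_v(\lambda)\ge\|v\|^4/(4\eta\omega)$, and \eqref{upper} yields $\|v\|^2\le(8/c+16)\eta$.

Since $[\cA_Bx,x]$ is real, $\omega|[x,x]|=|\im[(i\omega-\cA_B)x,x]|\le\eta\omega$. Consequently
\[
1=[x,x]+2\|v\|^2\le(16/c+33)\,\eta .
\]
This proves the claim and the bound on $M$, and Lemma~\ref{res} gives (i).

\medskip
(ii)$\Leftrightarrow$(iii). If $|A_0z|_*=\infty$, then \eqref{crit} is trivial. Otherwise let $z\ne0$, let $\Theta$ be the left side of \eqref{free}, and put $\omega_0=(|A_0z|_*/|z|_*)^{1/2}$. The left side of \eqref{crit}, divided by $\omega^2$, equals
\[
\Theta+\omega^2|z|_*^2\,(1-\omega_0^2/\omega^2)^2 .
\]
So \eqref{free} is \eqref{crit} at $\omega=\omega_0$. Conversely, \eqref{free} gives \eqref{crit} with constant $c/2$ for $\omega\le2\omega_0$. For $\omega\ge2\omega_0$ the displayed expression is at least
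\[
|z|_B^2+\tfrac9{16}\omega^2|z|_*^2\ge\tfrac32\omega|z|_B|z|_*\ge\tfrac32\omega\|z\|^2 .
\]
\end{pf}

\section{Expansion in eigenfunctions}

In this section $A_0^{-1}$ is compact. We call a non-zero $\mu\in\Sigma$ \emph{degenerate} if some eigenvector of $\cA$ at $-1/\mu$ is $[\cdot,\cdot]$-orthogonal to all root vectors at $-1/\mu$.

\begin{thm}\label{Riesz}
Assume that $0\notin\Sigma$.
\begin{enumerate}
\item $\V\times H$ has a Riesz basis of eigenvectors and finitely many associated vectors of $\cA$ if and only if the root vectors of $\cA$ are complete.
\item If $\Sigma$ is countable, this is the case if and only if $\Sigma$ has no degenerate point.
\item There are at most finitely many degenerate points, and all of them are smaller than $\|A_0^{-1/2}\|$.
\end{enumerate}
\end{thm}

Our second main result says that no better condition in terms of $A_0$ and $\Sigma$ exists.

\begin{thm}\label{optimal}
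Fix $A_0$ and a non-empty compact set $\Sigma\subset[0,\infty)$. The following assertions are equivalent.
\begin{enumerate}
\item[\rm(i)] For every $D$ satisfying {\rm(A2)} with $\sigma_{ess}(A_0^{-1}D)=\Sigma$, the operator $\cA$ has a Riesz basis of root vectors.
\item[\rm(ii)] $\Sigma$ is countable and $\min\Sigma\ge\|A_0^{-1/2}\|$.
\end{enumerate}
If {\rm(ii)} fails and $0\notin\Sigma$, then $D$ can be chosen so that the root vectors are not complete.
\end{thm}

\begin{pf}[Proof of Theorem \ref{Riesz}]
The operator $T$ is a compact perturbation of $K\oplus0$. Hence its spectrum outside $\Sigma\cup\{0\}$ consists of isolated eigenvalues of finite algebraic multiplicity. Fix $\tau\in\rho(T)$ with $0<\tau<\min\Sigma$. The self-adjoint operator
\[
J(T-\tau)=\begin{bmatrix}K-\tau&C\\C&\tau\end{bmatrix}
\]
is invertible, and its essential spectrum lies in $(0,\infty)$. So $(x,y)=[(T-\tau)x,y]$ turns $H\times H$ into a Pontryagin space in which $T$ is self-adjoint; compare \cite[Section 3]{JLT}. Assertion 1 now follows from Proposition~\ref{pont}.

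Let $\cR$ be the span of the root vectors. Since $(T-\tau)\cR=\cR$, it has the same orthogonal companion $\cN$ for both indefinite products. Let $x\in\cN$ be an eigenvector at $\mu$. Then $\mu\neq0$, as $T$ is injective. Suppose $\mu\notin\Sigma$, and let $P_\mu$, $P_{\bar\mu}$ be the Riesz projections. Then $[x,y]=[P_\mu x,y]=[x,P_{\bar\mu}y]=0$ for all $y$, which is impossible. Hence the eigenvectors in $\cN$ are exactly those occurring in the definition of degenerate points. A degenerate point therefore excludes completeness, and Proposition~\ref{pont} gives the converse in assertion 2.

The eigenvectors in $\cN$ span a neutral subspace, so there are only finitely many degenerate points. If $x=(f,-\mu^{-1}Cf)$ is one of these vectors, then $\|Cf\|=\mu\|f\|$, so $\mu\le\|C\|$. Suppose $\mu=\|C\|$. Then $Cf=\mu f$, and $N(\mu)f=0$ gives $Kf=2\mu f$. Hence $(T-\mu)(f,0)=\mu x$. Thus $(f,0)$ is a root vector with $[x,(f,0)]=\|f\|^2\ne0$, a contradiction.
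\end{pf}

\begin{pf}[Proof of Theorem \ref{optimal}]
Theorem~\ref{Riesz} shows that (ii) implies (i). Assume that (ii) fails. We split $H=H_1\oplus H_2$ into infinite-dimensional subspaces spanned by eigenvectors of $C$, and we take $K=K_1\oplus K_2$. Here $K_2\ge0$ is any bounded operator with essential spectrum $\Sigma$, and $K_1\ge0$ will satisfy $\sigma_{ess}(K_1)\subset\Sigma$. Then $T=T_1\oplus T_2$. If the root vectors of $T_1$ are incomplete, so are those of $T$. Below we write $C$ also for $C|H_1$.

\medskip
\emph{Case 1: $\Sigma$ contains a point $\mu\in(0,\|A_0^{-1/2}\|)$.} Let $H_1$ contain eigenvectors of $C$ with eigenvalues above and below $\mu$. A suitable non-zero combination $f$ of two of them satisfies $\|Cf\|=\mu\|f\|$. The vector $g=C^{-1}f-\mu^{-2}Cf$ is non-zero and orthogonal to $Cf$.

Choose an orthonormal basis $(u_n)$ of $H_1\ominus\spn\{Cf\}$ with $\la g,u_n\ra\ne0$ for all $n$. Define a compact operator $Y\ge0$ by $YCf=0$ and $Yu_n=|\la g,u_n\ra|\,u_n$. Then $\ker Y=\spn\{Cf\}$ and $g\notin\ran Y$. Put
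\[
K_1=\mu+\mu^{-1}C^2+CYC .
\]
Then $\sigma_{ess}(K_1)=\{\mu\}$, $N(\mu)=CYC$ and $f-\mu^{-2}C^2f=Cg$. So \eqref{bad} holds, and Lemma~\ref{obstruct} applies.

\medskip
\emph{Case 2: $\Sigma$ is uncountable and $m=\min\Sigma>0$.} Choose $H_1$ so that $\|C\|^2\le m^2/8$ on $H_1$. The set $\Sigma$ carries a continuous probability measure. Hence there is a self-adjoint operator $S$ in $H_1$ without eigenvalues and with $\sigma(S)\subset\Sigma$.

For operators $P,P'\ge I$ one has $\|P^{1/2}-P'^{1/2}\|\le\frac12\|P-P'\|$. Therefore
\[
X\mapsto\bigl(I+S^{-1}XC^2XS^{-1}\bigr)^{1/2}
\]
maps $\{X=X^*\mid I\le X\le2I\}$ into itself with Lipschitz constant at most $1/4$. Let $X$ be the fixed point, and set
\[
Q=XC^2X,\qquad K_1=X^{-1}\bigl(S+S^{-1}Q+QS^{-1}\bigr)X^{-1}.
\]
Since $\|Q\|\le m^2/2$, we have $K_1\ge0$. The operators $Q$ and $X-I$ are compact, so $K_1-S$ is compact.

Define $Wu=(Xu,-CXS^{-1}u)$. From $X^2S=S+S^{-1}Q$ we get $K_1X-C^2XS^{-1}=XS$, that is, $T_1W=WS$. Taking adjoints gives $W^*JT_1=SW^*J$. As $S$ has no eigenvalues, $W^*J$ annihilates every root vector of $T_1$. Since $W\ne0$, the root vectors are not complete.

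\medskip
\emph{Case 3: $0\in\Sigma$.} Let $(e_n)$ be an orthonormal basis of $H_1$ with $Ce_n=c_ne_n$, and put $K_1e_n=(2+1/n)c_ne_n$. Then $K_1$ is compact. The plane $F_n=\spn\{e_n\}\times\spn\{e_n\}$ reduces $T$. The restriction $T|F_n$ has eigenvalues $c_n\theta_n^{\pm1}$ with eigenvectors $(e_n,-\theta_n^{\mp1}e_n)$, where $\theta_n+\theta_n^{-1}=2+1/n$. Since $\theta_n\to1$, the norms of its spectral projections tend to $\infty$.

Suppose that $T$ has a Riesz basis of root vectors. The coordinate projections $P_n$ onto the basis vectors belonging to $c_n\theta_n$ are uniformly bounded. The orthogonal projection $\Pi_n$ onto $F_n$ commutes with $T$. So $\Pi_nP_n$ maps into the first eigenspace of $T|F_n$, and $\Pi_n(I-P_n)$ maps into the second. Hence $\Pi_nP_n|F_n$ is a spectral projection of $T|F_n$, a contradiction.
\end{pf}

\begin{rem}\rm
Case 1 with $H_1=H$ gives $D=\mu A_0+\mu^{-1}I+Y$, a bounded perturbation of $\mu A_0$. Consider dampings $\mu A_0+Y'$ with a symmetric $A_0$-compact $Y'$, as in \cite{LS} and \cite[Corollary 5.2]{JTW}. It follows that the hypothesis $-1/\mu\notin\sigma_p(\cA)$ of the basis theorem for this class can be omitted precisely when $\mu\ge\|A_0^{-1/2}\|$.
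\end{rem}

\section{Example: Euler--Bernoulli beam with Kelvin--Voigt damping}

We return to \eqref{beam}, with the beam pinned at $0$ and sliding at $1$ as in \cite[Section 6]{JTW}. After rescaling time we may assume $E=1$. We write $a=C_d$ and assume only $0\le a\in L^\infty(0,1)$. Then $H=L^2(0,1)$ and
\[
\V=\{z\in H^2(0,1)\mid z(0)=z'(1)=0\},\qquad A_0^{1/2}z=-z'',\qquad\la Dz,z\ra=\int_0^1a|z''|^2 .
\]
Thus $C$ is the integral operator with kernel $\min(r,r')$, $K$ is multiplication by $a$, and $\Sigma$ is the essential range of $a$.

Let $a_\Delta$ denote the mean of $a$ over an interval $\Delta\subset(0,1)$. We use the Muckenhoupt condition $A_\infty$ in the following form: for every $\eta>0$ there is $\varepsilon>0$ with
\begin{equation}\label{Ainf}
|\{r\in\Delta: a(r)<\varepsilon a_\Delta\}|\le\eta|\Delta|\qquad\text{for all intervals }\Delta .
\end{equation}
It holds for $a(r)=|r-r_0|^\gamma$ with $r_0\in[0,1]$ and $\gamma\ge0$.

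\begin{thm}
If the semigroup is analytic, then there is $c>0$ with
\begin{equation}\label{thick}
a_\Delta\ge c\,|\Delta|^2\qquad\text{for all intervals }\Delta\subset(0,1).
\end{equation}
If $a$ satisfies \eqref{Ainf}, the converse holds as well. In particular, $a(r)=|r-r_0|^\gamma$ gives an analytic semigroup if and only if $\gamma\le2$.
\end{thm}

\begin{pf}
\emph{Necessity.} Fix $\chi\in C_c^\infty(0,1)$ with $\|\chi\|=1$. For $\Delta=(r_1,r_1+\ell)$ and $m\ge1$ put
\[
y(r)=\chi\bigl((r-r_1)/\ell\bigr)e^{imr/\ell},\qquad\omega=m^2/\ell^2 .
\]
Then $\|y\|^2=\ell$, $|y''|\le k\omega$ and $\|(A_0-\omega^2)y\|\le k\omega^2\|y\|/m$, where $k$ depends only on $\chi$. Take $m=\max(1,2Mk)$ and apply \eqref{nec} with $\phi=0$. We obtain
\[
\ell\le4M\omega^{-1}|y|_B^2\le4M\omega^{-1}(k^2\omega^2a_\Delta+1)\,\ell .
\]
If $\ell$ is so small that $\omega\ge8M$, this gives $a_\Delta\ge\ell^2/(8Mk^2m^2)$. Longer intervals contain one of a fixed small length, so \eqref{thick} follows.

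\medskip
\emph{Sufficiency.} Suppose that the semigroup is not analytic. Take $z=z_n$ and $\omega=\omega_n$ from Lemma~\ref{split}, and put $f=z''$. Then $\|f\|/\omega\to1$ and $\int a|f|^2=o(\omega)$. Let $\delta=c/4$, and let $\varepsilon$ belong to $\eta=1/128$ in \eqref{Ainf}.

We use a Calder\'on--Zygmund decomposition. Let $\mathcal F$ be the family of maximal dyadic intervals with $a_\Delta\le\delta/\omega$. Outside their union, $a\ge\delta/\omega$ a.e. For large $n$ every $\Delta\in\mathcal F$ has a dyadic parent, on which the mean of $a$ exceeds $\delta/\omega$. By \eqref{Ainf} for the parent, $a\ge\varepsilon\delta/\omega$ on at least half of $\Delta$. With \eqref{thick} this gives
\[
\frac{\varepsilon\delta}{2\omega}\le a_\Delta\le\frac\delta\omega,\qquad|\Delta|^2\le\frac1{4\omega},\qquad\Delta\in\mathcal F .
\]

Let $p_\Delta$ be the orthogonal projection of $f|_\Delta$ onto the affine functions in $L^2(\Delta)$. Then $\|p_\Delta\|_\infty\le4|\Delta|^{-1}\|f\|_{L^1(\Delta)}$. Since $f-p_\Delta$ is orthogonal to affine functions, there is $\psi_\Delta\in H_0^2(\Delta)$ with $\psi_\Delta''=f-p_\Delta$, and $\|\psi_\Delta\|\le|\Delta|^2\|f\|_{L^2(\Delta)}$. Put $y=z-\sum_{\Delta\in\mathcal F}\psi_\Delta\in\V$. Then $y''=p_\Delta$ on each $\Delta\in\mathcal F$, $y''=f$ elsewhere, and
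\[
\|z-y\|\le\frac{\|f\|}{4\omega},\qquad\int a|y''|^2\le\int a|f|^2+\frac{16\delta}{\omega}\|f\|^2=O(\omega).
\]
In particular $|y|_B^2=O(\omega)$.

Split $\|f\|_{L^1(\Delta)}$ according to whether $a<\varepsilon a_\Delta$ or not. The Cauchy--Schwarz inequality gives
\[
\|p_\Delta\|_{L^2(\Delta)}^2\le\frac{16}{|\Delta|}\|f\|_{L^1(\Delta)}^2\le32\eta\,\|f\|_{L^2(\Delta)}^2+\frac{32}{\varepsilon a_\Delta}\int_\Delta a|f|^2 .
\]
Summing over $\mathcal F$ and adding the remaining set, we find
\[
\|y''\|^2\le\tfrac14\|f\|^2+O(\omega)\int a|f|^2=\bigl(\tfrac14+o(1)\bigr)\omega^2 .
\]
Hence $\|z-y\|+\omega^{-1}\|y\|_{1/2}\le\frac34+o(1)$, contrary to \eqref{nosplit}.
\end{pf}

We now turn to coefficients which are constant on measurable patches.

\begin{thm}
\begin{enumerate}
\item If $a$ takes only finitely many values, all of them positive, then $\V\times H$ has a Riesz basis of eigenvectors and finitely many associated vectors of $\cA$.
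\item There are $\mu>0$ and a non-increasing step function $a$ with $\mu\le a\le3\mu$, whose steps accumulate only at $r=1$, such that the root vectors of $\cA$ are not complete.
\end{enumerate}
\end{thm}

\begin{pf}
1. By Theorem~\ref{Riesz} and Lemma~\ref{obstruct} it suffices to show that $\ker N(\mu)=\{0\}$ for $\mu\in\Sigma$. Let $N(\mu)f=0$ and $w=C^2f\in H^4(0,1)$. Then $w''''=f$ and $w=\mu(a-\mu)f$.

The set $P=\{a=\mu\}$ has positive measure, and $w=0$ a.e.\ on $P$. The derivative of an absolutely continuous function vanishes a.e.\ on its zero set. Hence $w',w'',w'''$ and $w''''$ vanish a.e.\ on $P$. Off $P$ the function $|a-\mu|$ is bounded away from zero. Thus $|w''''|\le k|w|$ a.e.\ on $(0,1)$, and $w$ has zero Cauchy data at some point. Gronwall's inequality gives $w=0$, and so $f=0$.

\medskip
2. Divide $(0,1)$, from left to right, into intervals $\Delta_0,\Delta_1,\dots$ with $|\Delta_k|=8^{-k}/32$ for $k\ge1$. For $s\in[\frac12,1]$ let $p=s$ on $\Delta_0$ and $p=2^k$ on $\Delta_k$, $k\ge1$. Then $p\in L^2\setminus L^4$, and the integral of $p^2$ over the complement of $\Delta_0$ is $1/32$.

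The operator $CpC$ is compact and self-adjoint with a strictly positive kernel, and it depends continuously on $s$. By the Perron--Frobenius theorem \cite[Theorem XIII.43]{RS}, its largest eigenvalue $\mu^2$ is simple and has a positive normalized eigenfunction $u$. Consequently $u$ depends continuously on $s$. The function $w=Cu$ is concave and increasing with $w(0)=0$, so $rw(1)\le w(r)\le w(1)$.

Consider the continuous function $F(s)=\int_0^1(p^2-p)w^2$. We have $F(1)>0$ and
\[
F(\tfrac12)\le w(1)^2\Bigl(\frac1{32}-\frac14\int_{\Delta_0}r^2\,dr\Bigr)<0 .
\]
Fix $s$ with $F(s)=0$, and put
\[
a=\mu(1+1/p),\qquad f=pw\in L^2 .
\]
Then $a$ has the stated form, and $N(\mu)=\mu p^{-1}-\mu^{-1}C^2$. We verify \eqref{bad}.

From $C^2f=\mu^2w$ we get $N(\mu)f=0$. If $N(\mu)\tilde f=0$, then $C\tilde f\in\ker(CpC-\mu^2)$. So $\ker N(\mu)$ is one-dimensional. Since $F(s)=0$,
\[
\|Cf\|^2=\mu^2\int pw^2=\mu^2\int p^2w^2=\mu^2\|f\|^2 .
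\]
Finally, suppose that $N(\mu)f_1=f-\mu^{-2}C^2f=(p-1)w$ for some $f_1\in L^2$. Then
\[
(p^2-p)w=\mu f_1-\mu^{-1}p\,C^2f_1\in L^2,
\]
because $C^2f_1$ is bounded. This is impossible, since $p\notin L^4$ and $w(1)>0$. Lemma~\ref{obstruct} completes the proof.
\end{pf}

In part 2 the set $\Sigma$ is countable, has a single accumulation point and does not contain $0$. So even for the beam, the additional conditions in \cite[Theorem 5.1]{JTW} cannot simply be deleted.

\end{document}
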